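\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb C}
\def\O{\mathcal O}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\W{\mathcal W}
\def\one{\mathbf 1}
\def\inj{{}_{\rm inj}}
\newcommand{\Coh}{{\mathcal C}oh}
\newcommand{\Pic}{{\mathcal P}ic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\DL}{DL}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The Drinfeld-Laumon construction one row at a time]{The Drinfeld-Laumon construction for Young diagrams, one row at a time}
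\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrovolska proved that $k$ steps of the Drinfeld-Laumon construction take the sheaf of a Young diagram, under certain inequalities on its rows, to an IC sheaf of a Harder-Narasimhan stratum. We give a short proof of this theorem in every genus. It is a single induction on $k$, based on the compatibility of the Fourier transform with an Eisenstein functor and a constant term functor. It uses neither Hecke functors nor singular supports, and it does not assume the case $k=1$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected smooth projective complex curve $C$ of genus $g$, with canonical bundle $\Omega$. For $r\ge 0$ write $\Coh_r$ for the stack of coherent sheaves of rank $r$ on $C$, and $\Coh'_r$ for the stack of pairs $(M,s)$ with $M\in\Coh_r$ and $s:\Omega^{r-1}\to M$ an arbitrary map. One step of the Drinfeld-Laumon (DL) construction, recalled in Section \ref{background}, turns a perverse sheaf $\F$ on $\Coh'_r$ into a perverse sheaf $\DL(\F)$ on $\Coh'_{r+1}$. When the starting sheaf comes from an irreducible local system on $C$, this procedure leads to the automorphic sheaves of the geometric Langlands correspondence \cite{La2,FGV,G}. When it comes from a trivial local system, it splits into summands indexed by Young diagrams. We reprove the theorem of Dobrovolska \cite{Do2} about these summands.

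A Young diagram $\lambda=(\lambda_1\ge\lambda_2\ge\dots)$ gives a representation of $S_{|\lambda|}$, and so a local system on the stack of torsion sheaves of length $|\lambda|$ supported at $|\lambda|$ distinct points. Its IC extension to $\Coh_0$ is denoted by $W_\lambda$. On the open part of $\Coh'_1$ where $s$ is injective, taking the cokernel is a smooth map to $\Coh_0$. Pulling back $W_\lambda$ and taking the IC extension, we get a simple perverse sheaf $\W_\lambda$ on $\Coh'_1$.

Now let $k\ge0$ and let $\rho=(n_1,n_2,\dots)$ be a Young diagram. Put $\mu=(n_{k+1},n_{k+2},\dots)$ and
$$d_i=n_i+(i-1)(2g-2)\quad(1\le i\le k),\qquad d_{k+1}=|\mu|+k(2g-2).$$
The hypothesis of \cite{Do2} is that $n_i>n_{i+1}+2g-2$ for $i<k$ and $n_k>|\mu|+2g-2$, that is,
\begin{equation}\label{hyp}
d_1>d_2>\dots>d_{k+1}.
\end{equation}
Let $S\subset\Coh'_{k+1}$ consist of the pairs $(M,s)$ for which the Harder-Narasimhan (HN) subquotients of $M$ are line bundles of degrees $d_1,\dots,d_{k+1}$. Let $\inj S\subset S$ be the open part where $s$ has nonzero image in the last subquotient. The quotient by this image defines a smooth map $\inj S\to\Coh_0$ with connected fibers. The IC extension of the pullback of $W_\mu$ is a simple perverse sheaf $\W_{S,\mu}$ on $\Coh'_{k+1}$.

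\begin{theorem}[Main Theorem, \cite{Do2}]
If \eqref{hyp} holds, then $\DL^k(\W_\rho)\cong\W_{S,\mu}$.
\end{theorem}

We run the construction backwards. The constant term of $\W_{S,\mu}$ contains the corresponding sheaf for $\rho$ with its first row removed. By induction on $k$, this forces $\W_{S,\mu}=\DL^k(\F)$ for a simple sheaf $\F$ on $\Coh'_1$. A computation with bundles of rank $2$ shows that $\F$ is nonzero on the locus of injective sections. The Eisenstein functor and Pieri's rule then identify $\F$ with $\W_\rho$.

\subsection*{Relation with the proofs in \cite{Do1} and \cite{Do2}}

The case $k=1$ is the main result of \cite{Do1}. The proof in \cite{Do2} starts from that case, treats diagrams with a very long first row, and then shortens the row by Hecke functors in a double induction. It needs a nondegeneracy statement in every rank, obtained from singular supports and Higgs fields. None of these steps is needed here, and we use no result of either paper.

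We do keep some of their ideas. Combining Pieri's rule with a bound on supports is the method of \cite{Do1}, and Proposition \ref{eiscommute} is a one-row form of the argument in \cite[Section 6]{Do2}. Following simple constituents through the construction, and excluding the degenerate ones, is the strategy of \cite[Sections 4 and 5]{Do2}.

Our two functors are versions, for sheaves with a section, of those in \cite{La3} and \cite{S}, and Proposition \ref{hn}(a) follows \cite[Section 5]{S}. That Fourier transforms commute with induction and restriction is familiar from Lusztig's work \cite[Chapter 10]{Lu}; compare also the Leibniz rule for derivatives in \cite{BZ}. The strata and finite maps of Section \ref{nondeg} are the standard ones for Drinfeld's compactification \cite{BG}.

\subsection*{Organization of the paper}

Section \ref{background} sets up the DL construction and the two functors. Section \ref{action} evaluates the functors on our sheaves, and Section \ref{commute} shows that they commute with the Fourier transform. Section \ref{nondeg} contains the computation with bundles of rank $2$. The induction is carried out in Section \ref{induction}.

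\section{Background}\label{background}

Complexes have coefficients in $\C$, and are bounded and constructible on quasi-compact open substacks. We use the following facts from \cite{BBD}. Direct image under a finite map, and pullback under a smooth map shifted by the relative dimension, are t-exact and commute with IC extension. The shifted pullback under a smooth surjection with connected fibers preserves simple perverse sheaves.

A simple perverse sheaf \emph{occurs} in a complex $\A$ \emph{in degree $i$} if it is a composition factor of ${}^pH^i(\A)$ on some (equivalently, every) quasi-compact open substack where it is nonzero. It \emph{occurs} in $\A$ if it does so in some degree.

Put $\chi=\dim\Hom-\dim\Ext^1$. For two flat families $L,N$ of sheaves on $C$, the extensions $0\to N\to M\to L\to0$ form a vector bundle stack over the base, of relative dimension $-\chi(L,N)$. Locally it is a quotient $[V_1/V_0]$ for a map of vector bundles $V_0\to V_1$, and direct images with compact support are computed, up to shift, on $V_1$. If $f$ is a vector bundle stack of relative dimension $e$, then $f_!f^*=[-2e]$.

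\subsection*{The Drinfeld-Laumon Construction}

Let $\Phi$ be the Fourier transform from monodromic complexes on a vector bundle to those on its dual. It is an equivalence, t-exact for the perverse t-structures. It commutes with $b^*$ and $b_!$ for a change of base $b$. For a map of vector bundles $u:E'\to E$ with transpose $u^\vee$, and $c=\rk E-\rk E'$, we have
\begin{equation}\label{linear}
\Phi\, u^*\cong u^\vee_!\,\Phi\,[c],\qquad \Phi\, u_!\cong (u^\vee)^*\,\Phi\,[c].
\end{equation}
See \cite[Sections 3.7 and 10.3]{KS}.

Let $U_r\subset\Coh_r$ be the open substack where $\Hom(M,\Omega^r)=0$. By Serre duality, the spaces $\Hom(\Omega^{r-1},M)$ and $\Ext^1(M,\Omega^r)$ are the fibers of dual vector bundles $E_r$ and $E_r^\vee$ over $U_r$. The first is open in $\Coh'_r$. The second is the open substack of $\Coh'_{r+1}$ where the section is injective with cokernel in $U_r$. Every complex on these bundles is monodromic, because scalar automorphisms of $M$ rescale the fibers.

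For a perverse sheaf $\F$ on $\Coh'_r$, the sheaf $\DL(\F)$ is the IC extension of $\Phi(\F|_{E_r})$ to $\Coh'_{r+1}$. If $\F$ is simple, then $\DL(\F)$ is simple or zero. For any complex $\A$, let $\DL_!(\A)$ be the extension by zero of $\Phi(\A|_{E_r})$.

It is convenient to start in rank $0$. Here $U_0=\Coh_0$, and $E_0^\vee\subset\Coh'_1$ is the locus of injective sections. If $\delta_\lambda$ is the sheaf $W_\lambda$ placed on the zero section of $E_0=\Coh'_0$, then $\DL(\delta_\lambda)=\W_\lambda$ by \eqref{linear}.

We say that a complex $\A$ on $\Coh'_r$ \emph{matches} a complex $\B$ on $\Coh'_{r+1}$ if $\Phi(\A|_{E_r})\cong\B|_{E_r^\vee}$. Since $\Phi$ is a t-exact equivalence, we have the following.

\begin{lemma}\label{transfer}
Suppose that $\A$ matches $\B$, and that $\F$ is simple with $\DL(\F)\ne0$. Then $\F$ occurs in $\A$ in degree $i$ if and only if $\DL(\F)$ occurs in $\B$ in degree $i$.
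\end{lemma}

Let $\Pic^a$ be the stack of line bundles of degree $a$, and $\one=\C[g-1]$ its constant perverse sheaf. We also use the definition and the lemma with all stacks multiplied by $\Pic^a$, for the sheaves $\one\boxtimes\F$ and $\one\boxtimes\DL(\F)$.

\subsection*{Eisenstein and Constant Term Functors}

Let $r\ge1$. When comparing ranks $r-1$ and $r$, we tensor by $\Omega$ and write points of $\Coh'_{r-1}$ as pairs $(N,t)$ with $t:\Omega^{r-1}\to N$. In this notation $U_{r-1}$ is defined by $\Hom(N,\Omega^r)=0$, and the fibers of $E_{r-1}$ and $E_{r-1}^\vee$ are $\Hom(\Omega^{r-1},N)$ and $\Ext^1(N,\Omega^r)$. Tensoring by a line bundle does not change $W_\lambda$.

Consider the stack of triples $(M,s,A)$, where $(M,s)\in\Coh'_r$ and $A\subset M$ is a subsheaf of rank $1$ and degree $a$. Let $p$ forget $A$, and let $q$ send the triple to $M/A$ with the induced section. The map $p$ is a relative Quot scheme, so it is proper. The \emph{Eisenstein functor} is
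$$\Eis_a=p_!q^*:\ D(\Coh'_{r-1})\to D(\Coh'_r).$$

Next consider the stack of extensions $0\to N\to M\to L\to0$, where $L\in\Pic^a$ and $(N,t)\in\Coh'_{r-1}$. Let $\alpha$ send such a point to $(M,t)$, and $\beta$ to $(L,N,t)$. The \emph{constant term functor} is
$$\CT_a=\beta_!\alpha^*\,[\chi(N,L)-\chi(\Omega^{r-1},L)]:\ D(\Coh'_r)\to D(\Pic^a\times\Coh'_{r-1}).$$

\section{Action of the Eisenstein and constant term functors}\label{action}

\subsection{The Eisenstein Functor in Rank $1$}

\begin{proposition}\label{pieri}
Let $\nu$ be a Young diagram and $a\ge0$. On $E_0^\vee$ the complex $\Eis_a(\delta_\nu)$ is a shift of $\bigoplus\W_\lambda$, where $\lambda$ runs over the diagrams with $|\lambda|=a+|\nu|$ and $\lambda_i\ge\nu_i\ge\lambda_{i+1}$ for all $i$.
\end{proposition}

\begin{proof}
For complexes $\A,\B$ on $\Coh_0$, define $\A*\B$ by pulling $\A\boxtimes\B$ back along $(T'\subset T)\mapsto(T',T/T')$ and pushing forward along $(T'\subset T)\mapsto T$. The complex $q^*\delta_\nu$ is supported where $s$ factors through $A$. If $s$ is injective with cokernel $T$, such $A$ correspond to the subsheaves $T'\subset T$ of length $a$. So on $E_0^\vee$ our complex is the pullback of $W_{(a)}*W_\nu$, where $W_{(a)}$ is the constant sheaf.

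Let $\Spr_n=W_{(1)}*\dots*W_{(1)}$, with $n$ factors. By \cite[Th\'eor\`eme 3.3.1]{La1}, it is the IC extension of its restriction to the locus of distinct points, where its monodromy is the regular representation of $S_n$. Hence $W_{(a)}*W_\nu$ is a direct summand of $\Spr_a*\Spr_{|\nu|}=\Spr_{a+|\nu|}$, and is also an IC extension from this locus. Its monodromy is induced from the representation ${\rm triv}\boxtimes\nu$ of $S_a\times S_{|\nu|}$, and Pieri's rule gives the stated sum.
\end{proof}

\subsection{The Two Functors on HN Strata}

Write $\lambda^-$ for a diagram $\lambda$ with its first row removed. Suppose that $(\rho,k)$ satisfies \eqref{hyp} and $k\ge1$. Then $(\rho^-,k-1)$ satisfies it too, with the same $\mu$. The corresponding stratum $S^-\subset\Coh'_k$ consists of the pairs $(N,t:\Omega^k\to N)$ with HN degrees $d_2,\dots,d_{k+1}$. Recall that $d_1=n_1$.

\begin{proposition}\label{hn}
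{\rm (a)} If $\W_{S^-,\mu}$ occurs in $\A$, then $\W_{S,\mu}$ occurs in $\Eis_{n_1}(\A)$.

{\rm (b)} The sheaf $\one\boxtimes\W_{S^-,\mu}$ occurs in $\CT_{n_1}(\W_{S,\mu})$ in degree $0$.
\end{proposition}

\begin{proof}
(a) Let $V\subset\Coh'_{k+1}$ be the open substack where $M$ is a vector bundle whose HN polygon lies on or below that of $S$, with the same endpoints. Define $V^-\subset\Coh'_k$ in the same way from $S^-$, with the additional condition $t\ne0$.

Over $V$, a subsheaf $A\subset M$ of rank $1$ and degree $d_1$ must be the first step of the HN filtration. So it is unique and $\Hom(A,M/A)=0$, and the proper map $p$ is a closed embedding over $V$. Remove from $V$ the closed subset where such an $A$ exists and contains the image of $s$. Call the rest $V^\circ$, and put $Y=p^{-1}(V^\circ)$.

A point of $Y$ consists of $A\in\Pic^{n_1}$, a pair $(N,t)\in V^-$, and an extension of $N$ by $A$ with a lift of $t$. An extension with such a lift is the same as an extension of $N/\Omega^k$ by $A$. Thus $Y$ is a vector bundle stack over $\Pic^{n_1}\times V^-$ of relative dimension $e=-\chi(N/\Omega^k,A)$, and $q|_Y$ is smooth. It follows that the functor
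$$\A\mapsto\Eis_{n_1}(\A)|_{V^\circ}[e+g-1]$$
is t-exact. The preimage of $\inj S^-$ in $Y$ is $\inj S$, compatibly with the maps to $\Coh_0$. So this functor takes $\W_{S^-,\mu}$ to $\W_{S,\mu}|_{V^\circ}$, which proves (a).

(b) We work over $\Pic^{n_1}\times V^-$. All slopes of $N$ are less than $n_1$, so $\Hom(L,N)=0$ and $\beta$ is a vector bundle. Suppose that an extension $0\to N\to M\to L\to0$ lies in the support of $\alpha^*\W_{S,\mu}$. The image of $p$ is closed and contains $S$, so $M$ contains a line bundle $A$ of degree $n_1$. Since $\Hom(A,N)=0$, the map $A\to L$ is nonzero, hence an isomorphism, and the extension splits.

Therefore $\beta_!\alpha^*\W_{S,\mu}$ is the pullback of $\W_{S,\mu}$ under $(L,N,t)\mapsto(L\oplus N,(0,t))$. This map is a section of $Y\to\Pic^{n_1}\times V^-$, so by the proof of (a) the pullback is $\one\boxtimes\W_{S^-,\mu}[e]$. The shift in the definition of $\CT_{n_1}$ is $-e$.
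\end{proof}

\section{Commutation of the DL construction with the two functors}\label{commute}

Both propositions below are instances of \eqref{linear}. In each proof, $B$ is a stack parametrizing a sheaf $M\in U_r$ together with a quotient or a subsheaf $N\in U_{r-1}$. We write $E_M$ and $E_N$ for the pullbacks of $E_r$ and $E_{r-1}$ to $B$, and we omit the pullbacks of complexes to these bundles and their duals from the notation.

\begin{proposition}\label{eiscommute}
For every complex $\A$ on a component of $\Coh'_{r-1}$, the complex $\Eis_a(\A)$ matches a shift of $\Eis_a(\DL_!\A)$.
\end{proposition}

\begin{proof}
Let $B$ classify pairs $A\subset M$ with $M\in U_r$ and $A$ of rank $1$ and degree $a$, and let $b:B\to U_r$ be the projection. The quotient $N=M/A$ lies in $U_{r-1}$. If $u:E_M\to E_N$ is induced by $M\to N$, then $\Eis_a(\A)|_{E_r}=b_!u^*\A$. Its Fourier transform is a shift of $b_!u^\vee_!\Phi(\A)$.

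A point of $E_N^\vee$ is a pair $A\subset M$ with an extension $0\to\Omega^r\to N'\to N\to0$. The map $b\circ u^\vee$ sends it to $M'=M\times_NN'$, which contains $A$ with quotient $N'$. Conversely, let $(M',s)\in E_r^\vee$ and $A\subset M'$ be such that $\Omega^r\to N'=M'/A$ is injective. Then $A$ embeds in $M=M'/\Omega^r$, and $M'=M\times_{M/A}N'$.

Thus $E_N^\vee$ is the open substack $p^{-1}(E_r^\vee)\cap q^{-1}(E_{r-1}^\vee)$ of the correspondence defining $\Eis_a$ in rank $r+1$. Since $\DL_!\A$ vanishes outside $E_{r-1}^\vee$, we get $b_!u^\vee_!\Phi(\A)=\Eis_a(\DL_!\A)|_{E_r^\vee}$.
\end{proof}

Applying this proposition and Lemma \ref{transfer} $k$ times gives:

\begin{corollary}\label{eiscor}
Let $\F$ be a simple perverse sheaf on $\Coh'_1$ with $\DL^k(\F)\ne0$. Then $\F$ occurs in $\Eis_a(\delta_\nu)$ if and only if $\DL^k(\F)$ occurs in $\Eis_a(\DL_!^k\delta_\nu)$.
\end{corollary}

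\begin{proposition}\label{ctcommute}
Let $r\ge1$ and $a>r(2g-2)$. If a complex $\A$ on $\Coh'_r$ matches $\B$, then $\CT_a(\A)$ matches $\CT_a(\B)$.
\end{proposition}

\begin{proof}
Let $b:B\to\Pic^a\times U_{r-1}$ be the stack of extensions $0\to N\to M\to L\to0$. We have $\Hom(L,\Omega^r)=0$, so $M\in U_r$. The inclusion $u:E_N\to E_M$ has corank $c=\chi(\Omega^{r-1},L)$, and over $\Pic^a\times E_{r-1}$ we have
$$\CT_a(\A)=b_!u^*\A\,[\chi(N,L)-c].$$
By \eqref{linear} its Fourier transform is $b_!u^\vee_!\B\,[\chi(N,L)]$.

A point of $E_M^\vee$ is a filtered sheaf $\Omega^r\subset N'\subset M'$ with $N'/\Omega^r=N$ and $M'/N'=L$, and $b\circ u^\vee$ sends it to $(L,\Omega^r\subset N')$. This is the correspondence defining $\CT_a$ in rank $r+1$, restricted to $\Pic^a\times E_{r-1}^\vee$. The shifts agree because $\chi(N',L)-\chi(\Omega^r,L)=\chi(N,L)$.
\end{proof}

\section{Nondegeneracy of sheaves on $\Coh'_1$}\label{nondeg}

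\begin{proposition}\label{nondegprop}
Let $\F$ be a simple perverse sheaf on $\Coh'_1$ which vanishes on $E_0^\vee$, and let $a>2g-2$. If $\one\boxtimes\W_\nu$ occurs in $\CT_a(\DL\F)$ in degree $0$, then $\nu_1\ge a+1-g$.
\end{proposition}

\begin{proof}
Put $\K=\DL(\F)$, $l=|\nu|$ and $d=a+l+2g-2$. Let $Z\subset\Coh'_2$ be the open substack where $M$ is a vector bundle of degree $d$ and $s\ne0$. Let $Z_j\subset Z$ be the stratum where the divisor $D$ of zeros of $s$ has degree $j$. It is closed in the open substack $Z_{\le j}=Z_0\cup\dots\cup Z_j$. A point of $Z_j$ is an extension $0\to\Omega(D)\to M\to L\to0$ with $L$ a line bundle of degree $a+l-j$. Hence
$$f_j=(\det M,D):Z_j\to\Pic^d\times C^{(j)}$$
is a vector bundle stack of relative dimension $e_j=a+l-2j+1-g$.

Line bundles of degree $l$ with a nonzero section form an open substack $C^{(l)}\subset\Coh'_1$. Identify $\Pic^a\times C^{(l)}$ with $\Pic^d\times C^{(l)}$ by $(L,D)\mapsto(L\otimes\Omega(D),D)$. This preserves $\one\boxtimes\W_\nu$, and on this open substack
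\begin{equation}\label{ct2}
\CT_a(\K)=(f_l)_!(\K|_{Z_l})[-l].
\end{equation}
In particular $\K|_{Z_l}\ne0$. Let $j\le l$ be minimal with $\K|_{Z_j}\ne0$, and put $h=l-j$. Then $\K|_{Z_j}$ is a simple perverse sheaf.

\smallskip
\emph{Step 1: $\K|_{Z_j}=f_j^*P[e_j]$ for a simple perverse sheaf $P$.}
Fix $(L,D)$ with $\deg D=j$ and put $T=\Omega(D)/\Omega$. Since $\deg L\ge a>2g-2$, the sheaf $L\oplus T$ lies in $U_1$. On the fiber $H^0(L)\oplus H^0(T)$ of $E_1$, the sheaf $\F$ is supported on $H^0(T)$, because all other sections are injective. By \eqref{linear}, on the dual fiber $\Ext^1(L,\Omega)\oplus\Ext^1(T,\Omega)$ the complex $\K$ is pulled back from the second summand.

Fix the second coordinate to be the class of $\Omega(D)$. The resulting affine space maps to the fiber of $f_j$ through the surjection $\Ext^1(L,\Omega)\to\Ext^1(L,\Omega(D))$. So $\K$ is a constant complex on every fiber of $f_j$. By base change, the adjunction map $\K|_{Z_j}\to f_j^!(f_j)_!(\K|_{Z_j})$ is then an isomorphism. Thus $\K|_{Z_j}=f_j^*P[e_j]$, and $P$ is simple and perverse because $\K|_{Z_j}$ is.

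\smallskip
\emph{Step 2: $h=a+1-g$.}
Let $\widetilde Z$ classify points of $Z$ together with a divisor $D\in C^{(j)}$ on which $s$ vanishes. The projection $\pi:\widetilde Z\to Z$ is finite, and over $Z_{\le j}$ it is the inclusion of $Z_j$. Extend $f_j$ to $\tilde f=(\det M,D):\widetilde Z\to\Pic^d\times C^{(j)}$.

We claim that $\tilde f$ is smooth and that $Z_j$ is dense in each of its fibers. Indeed, $\widetilde Z$ is open in a stack of extensions, so it is smooth over $\Coh_1\times C^{(j)}$ by $(M/\Omega(D),D)$. Each component of $\Coh_1$ is smooth, and line bundles are dense in it. The same holds for the fibers of $\det$ on $\Coh_1$, since $G\mapsto(\det G,\,G\otimes(\det G)^{-1})$ makes $\det$ a trivial fibration. This proves the claim.

In particular $\tilde f$ has connected fibers. So $\tilde f^*P[e_j]$ is simple, and it is the IC extension of $\K|_{Z_j}$. Since $\pi$ is finite, $\K|_Z=\pi_*\tilde f^*P[e_j]$. Over $Z_l$, the map $\pi$ is the base change along $f_l$ of the addition of divisors
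$$\add:\Pic^d\times C^{(j)}\times C^{(h)}\to\Pic^d\times C^{(l)}.$$
Therefore $\K|_{Z_l}=f_l^*\add_*(P\boxtimes\C)[e_j]$. As $e_j-2e_l-l=2h-(a+1-g)$, formula \eqref{ct2} becomes
$$\CT_a(\K)=\add_*\bigl(P\boxtimes\C[h]\bigr)\,[h-(a+1-g)].$$
The map $\add$ is finite, so $\add_*(P\boxtimes\C[h])$ is perverse. Since $\one\boxtimes\W_\nu$ occurs in degree $0$, we conclude that $h=a+1-g$.

\smallskip
\emph{Step 3: $h\le\nu_1$.}
The sheaf $\one\boxtimes\W_\nu$ has full support, so $P$ does too. Over a dense open substack of $\Pic^d\times C^{(l)}$, the map $\add$ is \'etale and $P\boxtimes\C$ is a shift of an irreducible local system $\mathcal L$. Induction from a subgroup of finite index preserves semisimplicity, so the local system with monodromy $\nu$ is a direct summand of $\add_*\mathcal L$. By Frobenius reciprocity, $\mathcal L$ is given by a summand of $\nu|_{S_j\times S_h}$. But $\mathcal L$ is constant along $C^{(h)}$, so $\nu$ has a nonzero $S_h$-invariant vector. By Pieri's rule $\nu$ then has $h$ boxes in distinct columns, that is, $h\le\nu_1$.
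\end{proof}

\section{Induction on the rows of the Young diagram}\label{induction}

\begin{proof}[Proof of the Main Theorem]
For $k=0$ we have $\mu=\rho$, and $\inj S$ is open in $E_0^\vee$, so $\W_{S,\mu}=\W_\rho$ by definition. Let $k\ge1$, and put $\G_r=\DL^r(\delta_{\rho^-})$ for $0\le r\le k$. Then $\G_1=\W_{\rho^-}$, and $\G_k=\W_{S^-,\mu}$ by the theorem for $(\rho^-,k-1)$. In particular every $\G_r$ is nonzero and simple.

\smallskip
\emph{Step 1: going back to rank $1$.}
Put $\F_{k+1}=\W_{S,\mu}$. For $r=k,\dots,1$ let $\F_r$ be the IC extension to $\Coh'_r$ of $\Phi^{-1}(\F_{r+1}|_{E_r^\vee})$. It is simple or zero, and it matches $\F_{r+1}$. Since $n_1=d_1>d_{r+1}\ge r(2g-2)$, Proposition \ref{ctcommute} shows that $\CT_{n_1}(\F_r)$ matches $\CT_{n_1}(\F_{r+1})$. Starting from Proposition \ref{hn}(b) and applying Lemma \ref{transfer} repeatedly, we find that
\begin{equation}\label{occurs}
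\one\boxtimes\G_{r-1}\ \text{ occurs in }\ \CT_{n_1}(\F_r)\ \text{ in degree }0\qquad(1\le r\le k+1).
\end{equation}
So no $\F_r$ is zero. Hence $\DL(\F_r)=\F_{r+1}$, and $\DL^k(\F_1)=\W_{S,\mu}$. It remains to show that $\F_1=\W_\rho$.

\smallskip
\emph{Step 2: $\F_1$ is nonzero on $E_0^\vee$.}
Otherwise Proposition \ref{nondegprop}, together with \eqref{occurs} for $r=2$, gives $n_1-n_2\le g-1$. But $n_1\ge n_2$ and $n_1>d_2\ge n_2+2g-2$, so $n_1-n_2\ge\max(0,2g-1)\ge g$.

\smallskip
\emph{Step 3: identifying the diagram.}
By Lemma \ref{transfer}, $\G_k=\W_{S^-,\mu}$ occurs in $\DL_!^k\delta_{\rho^-}$. So $\W_{S,\mu}$ occurs in $\Eis_{n_1}(\DL_!^k\delta_{\rho^-})$ by Proposition \ref{hn}(a), and $\F_1$ occurs in $\Eis_{n_1}(\delta_{\rho^-})$ by Corollary \ref{eiscor}. By Step 2 and Proposition \ref{pieri}, $\F_1=\W_\lambda$ for a diagram $\lambda$ with
$$|\lambda|=|\rho|,\qquad \lambda_i\le n_i\quad(i\ge2).$$
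Proposition \ref{pieri} also shows that $\W_\lambda$ occurs in $\Eis_{\lambda_1}(\delta_{\lambda^-})$. By Corollary \ref{eiscor} again, $\W_{S,\mu}$ occurs in $\Eis_{\lambda_1}(\DL_!^k\delta_{\lambda^-})$. This complex is supported on the closed locus where $M$ has a subsheaf of rank $1$ and degree $\lambda_1$. So some bundle in $S$ has such a subsheaf, and $\lambda_1\le d_1=n_1$. Thus $\lambda$ is contained in $\rho$ and has the same number of boxes, so $\lambda=\rho$.
\end{proof}

\end{document}
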